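\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Expansive homeomorphisms on finitely cyclic continua]
{Expansive homeomorphisms on finitely cyclic continua and the classification of minimal chaotic continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Expansive homeomorphism, chaotic continuum, indecomposable continuum, $G$-like continuum, inverse limit, solenoid, train track map}
\subjclass[2020]{Primary 37B45; Secondary 37B05, 37B40, 54F15}

\begin{abstract}
In \cite{W1,W2}, Williams constructed expansive homeomorphisms on solenoids and on inverse limits of expanding maps of graphs. In \cite{K96}, Kato proved that every continuum-wise expansive homeomorphism on a $G$-like continuum, where $G$ is a graph, has an indecomposable chaotic continuum, and he later asked what dynamics such a continuum can carry. In \cite{M1,M3,M4}, Mouron determined the tree-like and circle-like continua which admit expansive homeomorphisms. In this paper, we answer Kato's question for expansive homeomorphisms on all inverse limits of graphs with at most $k$ independent cycles. We prove that there are at least one and at most $k$ minimal chaotic continua. On each of them, a power of the homeomorphism is conjugate either to the natural extension of an expanding train track map of a graph, or to an automorphism of a solenoid with finitely many points identified. No smoothness, shadowing or local structure is assumed. In particular, every such homeomorphism has infinitely many periodic points. We also recover Mouron's theorems, and for these homeomorphisms we answer the two questions on IE-tuples raised in \cite{K17}.
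\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional continuum must be complicated if it is to support a chaotic homeomorphism. For example, let $G$ be a graph. A $G$-like continuum with a homeomorphism of positive entropy contains an indecomposable continuum \cite{DK}, and the composants of this continuum separate the points of a scrambled Cantor set \cite{K17}. An arbitrary continuum with such a homeomorphism is non-Suslinian \cite{Li}. For expansive homeomorphisms one may hope for more than restrictions of this kind, namely a list of the systems which occur. On closed surfaces such a list was obtained by Hiraide \cite{H} and Lewowicz \cite{Le}.

In dimension one, the classical examples are those of Williams \cite{W1,W2}. In \cite{K94}, Kato introduced chaotic continua and showed that every continuum-wise expansive homeomorphism on a nondegenerate continuum has one. In \cite{K96}, he found an indecomposable chaotic continuum whenever the space is $G$-like. In \cite[Problem 1.1]{K10}, he asked whether an indecomposable subcontinuum is always present and what dynamical structure it has. In \cite{K17}, he described the IE-tuples of a chaotic continuum which is periodic, and left the remaining case open. Mouron proved that a finitely cyclic continuum with an expansive homeomorphism contains an indecomposable continuum \cite{M2}, that it is not tree-like \cite{M1}, and that it is a solenoid if it is circle-like \cite{M3,M4}. Other classification theorems start from additional structure. Barge and Martensen \cite{BM} treat expansive attractors in surfaces, and Durand, Ormes and Petite \cite{DOP} treat self-induced minimal Cantor systems of finite rank.

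In this paper, we classify the minimal chaotic continua of expansive homeomorphisms on finitely cyclic continua, and hence on $G$-like continua for every graph $G$. The classification is Theorem \ref{main}. It says that these continua are finite in number, and that each of them comes from an expanding map of a graph or from an automorphism of a solenoid. If all proper subcontinua of the space are tree-like, this determines the whole system up to conjugacy (Corollary \ref{whole}). The method is to lift unstable continua to the universal covers of approximating graphs, where expansiveness prevents them from folding. The bound on the number of cycles is essential to this method. We do not settle Kato's problem for arbitrary one-dimensional continua (see Question \ref{open}).

\section{Definitions and notations}

All spaces are metrizable and all maps are continuous. A \emph{continuum} is a compact connected space. A nondegenerate continuum is \emph{indecomposable} if two proper subcontinua never cover it. The \emph{composant} of a point is the union of the proper subcontinua containing that point. A \emph{dendrite} is a locally connected continuum without simple closed curves.

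A \emph{graph} is a compact connected polyhedron of dimension at most one. A continuum is \emph{$k$-cyclic} if it is an inverse limit of graphs whose first Betti numbers are at most $k$. It is \emph{finitely cyclic} if it is $k$-cyclic for some $k$. Thus the $0$-cyclic continua are the tree-like continua, and every $G$-like continuum (an inverse limit of copies of one graph $G$) is finitely cyclic.

A triangulated graph and its covering spaces carry the path metric in which each edge has length one. A \emph{geodesic} in such a space is a locally isometric map defined on $\R$. Translation of the parameter defines the \emph{geodesic flow}. The union of all geodesics is the \emph{core}. If the fundamental group has rank between $1$ and $k$, the core is a finite graph with at most $2k-2$ vertices of degree at least three. We call these the \emph{branch vertices}.

A homeomorphism $f$ of a compact metric space $(X,d)$ is \emph{expansive} if there is $c>0$ such that $\sup_{j\in\Z}d(f^jx,f^jy)>c$ whenever $x\ne y$. A subcontinuum $A$ is \emph{unstable} if $\diam f^{-j}(A)\to0$ as $j\to\infty$, and \emph{stable} if $\diam f^{j}(A)\to0$. The union of two unstable continua which meet is unstable. For a closed set $H$ and $x\in H$, let $V^u(x;H)$ be the union of the unstable subcontinua of $H$ containing $x$. We call $V^u(x;X)$ the \emph{leaf} of $x$.

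Following \cite{K94}, a subcontinuum $H$ is \emph{$u$-chaotic} if
\begin{enumerate}
\item every set $V^u(x;H)$, $x\in H$, is dense in $H$, and
\item for some $\tau>0$, each $x\in H$ is a limit of points $y\in H$ such that
$$\liminf_{j\to\infty}d(f^{-j}x,f^{-j}y)\ge\tau.$$
\end{enumerate}
The sets $V^s(x;H)$ and the \emph{$s$-chaotic} continua are obtained by replacing $f$ with $f^{-1}$. A continuum of either kind is \emph{chaotic}. It is \emph{minimal} if no proper subcontinuum is chaotic.

The next two examples are the models in our classification.

\medskip
\noindent\textbf{Example 1.} Let $\Gamma$ be a graph with a cell structure, in which loops and multiple edges are allowed. We call $g:\Gamma\to\Gamma$ an \emph{expanding train track map} if
\begin{enumerate}
\item $g$ sends vertices to vertices,
\item every iterate of $g$ is locally injective on the interior of each edge,
\item some iterate of $g$ sends every edge onto $\Gamma$, and
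\item for some path metric on $\Gamma$ and some $\mu>1$, the map $g$ multiplies the length of every path by $\mu$.
\end{enumerate}
The term comes from \cite{BH}, but we do not require $g$ to be a homotopy equivalence. The \emph{natural extension} of $g$ is the homeomorphism
$$\tilde g(x_0,x_1,\dots)=(g(x_0),x_0,x_1,\dots)$$
of $\varprojlim(\Gamma,g)=\{(x_j)_{j\ge0}\mid g(x_{j+1})=x_j\}$.

It is expansive (cf.\ \cite{W2,K91}). To see this, choose $m$ so that two germs of edges at a vertex which are identified by some iterate are identified by $g^m$. Suppose that two bi-infinite orbits stay close, and let $J_j$ be the short arc between their points at time $j$. We obtain $J_j$ from the path $g^m(J_{j-m})$ by cancelling the backtracking, so all iterates of $g$ are locally injective on $J_j$. Hence $J_{j+1}$ is $\mu$ times as long as $J_j$, and all these arcs are points.

\medskip
\noindent\textbf{Example 2.} Let $r=a/b$ be a rational number in lowest terms with $|r|>1$. Let $S_r$ be the solenoid whose character group is $\Z[1/ab]$, and let $m_r$ be the automorphism of $S_r$ dual to multiplication by $r$. It is well known that $m_r$ is expansive. Take an equivalence relation on $S_r$ which is preserved by $m_r^{\pm1}$ and is trivial outside a finite invariant set $E$. We call the induced homeomorphism of the quotient a \emph{pinched solenoid automorphism}. The case $E=\emptyset$ is allowed.

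The quotient is finitely cyclic, and the induced homeomorphism is expansive. Indeed, if two orbits stay close in the quotient, then by continuity they either stay close in $S_r$ or stay near two equivalent orbits in $E$.

\medskip
For finitely cyclic continua, we can improve the inverse sequence as follows.

\begin{prop}\label{inj}
Every $k$-cyclic continuum $X$ is the inverse limit of graphs $G_n$ $(n\ge0)$ with first Betti numbers at most $k$, such that the projections $p_n:X\to G_n$ are onto and the bonding maps are injective on fundamental groups.
\end{prop}

\begin{proof}
Start with any such sequence of graphs, without the last two properties, and use a point of $X$ to fix base points. For $n<m$ let $\Pi_{n,m}$ be the image of $\pi_1(G_m)$ in $\pi_1(G_n)$. This is a free group of rank at most $k$. By Ramsey's theorem we may pass to a subsequence for which all these ranks are equal.

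Lift the bonding map $G_{n+1}\to G_n$ to the covering of $G_n$ which corresponds to $\Pi_{n,n+1}$, and let $G_n'$ be the image of the lift. Then $G'_n$ is a graph with fundamental group $\Pi_{n,n+1}$. The maps $G'_{n+1}\to G_{n+1}\to G'_n$ form an inverse sequence with limit $X$. They induce the surjections $\Pi_{n+1,n+2}\to\Pi_{n,n+2}\subset\Pi_{n,n+1}$. A surjection between free groups of the same finite rank is injective. Finally, replace $G_n'$ by the image of $X$ in it. This preserves injectivity and the bound on the Betti numbers, since a subcontinuum of a graph is a graph whose fundamental group injects.
\end{proof}

We shall also use the following standard property of inverse limits. If $\psi$ maps $X$ into a graph and $\epsilon>0$, then for every large $n$ there is a map $\phi$ on $G_n$ such that $\phi p_n$ is $\epsilon$-close to $\psi$. For $\epsilon<1$ these two maps are homotopic along paths of length at most $\epsilon$.

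\section{Expansive homeomorphisms on finitely cyclic continua and their minimal chaotic continua}

We begin with the two known results which are closest to ours. The first holds, more generally, for continuum-wise expansive homeomorphisms \cite{K93}.

\begin{thm}[\cite{K94,K96}; see {\cite[Theorem 4.1]{K17}}]\label{kato}
An expansive homeomorphism on a nondegenerate continuum $X$ has a chaotic continuum. If $X$ is $G$-like for a graph $G$, it has an indecomposable chaotic continuum.
\end{thm}

\begin{thm}[\cite{M1,M3,M4}]\label{mouron}
No nondegenerate tree-like continuum admits an expansive homeomorphism. A circle-like continuum admits one if and only if it is an $n$-adic solenoid for some $n\ge2$.
\end{thm}

Our main theorem follows. Of the results above, its proof uses only the first sentence of Theorem \ref{kato}.

\begin{thm}\label{main}
Let $f$ be an expansive homeomorphism on a nondegenerate $k$-cyclic continuum $X$.
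\begin{enumerate}
\item Every stable or unstable continuum of $f$ is a dendrite.
\item The number of minimal chaotic continua is at least $1$ and at most $k$. Every chaotic continuum, and every closed invariant set of positive dimension, contains one of them. Each minimal $\sigma$-chaotic continuum $H$ $(\sigma=u,s)$ is periodic and indecomposable, and its composants are the sets $V^\sigma(x;H)$.
\item Let $H$ be a minimal $u$-chaotic continuum with $f^m(H)=H$, $m\ge1$. Then $f^m|H$ is topologically conjugate to
\begin{enumerate}
\item the natural extension of an expanding train track map, or
\item a pinched solenoid automorphism.
\end{enumerate}
For a minimal $s$-chaotic continuum the same holds with $f^{-m}$ in place of $f^m$.
\end{enumerate}
\end{thm}

\noindent\textbf{Example 3.} (1) In Examples 1 and 2 no proper nondegenerate subcontinuum is periodic. So each of these spaces is its own minimal chaotic continuum, and every model occurs. The one point union of $k$ dyadic solenoids, joined at their fixed points, shows that the bound $k$ is attained.

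(2) Continuum-wise expansiveness is not sufficient for the theorem. The Knaster continuum is $0$-cyclic and has a continuum-wise expansive homeomorphism \cite{K93}.

(3) Nor is it sufficient that $X$ be one-dimensional. The natural extension of $z\mapsto z^2-1$ on its Julia set is an expansive homeomorphism of a one-dimensional continuum, and it has unstable simple closed curves.

\medskip
From now on $f$ and $X$ are as in Theorem \ref{main}. We work with unstable continua; the stable statements follow by inverting $f$. We choose the metric by means of the next result.

\begin{prop}[{\cite[Theorem 5.1]{F}}]
There are a compatible metric $d$ on $X$ and $\lambda>1$ such that
$$\max\{d(fx,fy),\,d(f^{-1}x,f^{-1}y)\}\ge\min\{\lambda d(x,y),\,1\}\qquad(x,y\in X).$$
\end{prop}

Put
$$d^u(x,y)=\sup_{j\ge0}d(f^{-j}x,f^{-j}y),\qquad d^s(x,y)=\sup_{j\ge0}d(f^{j}x,f^{j}y),$$
and write $|A|_u$ for the $d^u$-diameter of $A$. These metrics are lower semicontinuous, and $d^u$ is continuous on each unstable continuum. If the distance between two backward orbits grows by the factor $\lambda$ at one step, it continues to grow until it reaches $1$. Hence
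\begin{equation}\label{hyp}
d^u(x,y)<1\ \Longrightarrow\ d^u(f^{-j}x,f^{-j}y)\le\lambda^{-j}d(x,y)\quad(j\ge0),
\end{equation}
and similarly for $d^s$. In particular, $d^u(x,y)<1$ implies $d^u(x,y)=d(x,y)$, and a continuum $A$ with $|A|_u<1$ is unstable. Also,
\begin{equation}\label{exp}
d^u(x,y)<1\ \text{ and }\ d^s(x,y)<1\ \Longrightarrow\ x=y .
\end{equation}

\begin{prop}[cf.\ \cite{Ma,K93}]\label{small}
Let $Y=f(Y)$ be a closed set which contains no nondegenerate stable continuum. Then all sufficiently small subcontinua of $Y$ are unstable.
\end{prop}

\begin{proof}
Otherwise there are continua $A_i\subset Y$ with $\diam A_i\to0$ and $\diam f^{-n_i}(A_i)>1/2$ for some $n_i\ge0$. After replacing $A_i$ by a subcontinuum, the maximum of $\diam f^{-j}(A_i)$ over $0\le j\le n_i$ equals $1/2$. Let it be attained at $m_i$. Then $m_i\to\infty$, and any limit of the continua $f^{-m_i}(A_i)$ has diameter and $d^s$-diameter equal to $1/2$. This is a nondegenerate stable continuum in $Y$.
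\end{proof}

Fix graphs $G_n$ as in Proposition \ref{inj}, and let $T_n$ be the universal cover of $G_n$. Let $A$ be an unstable continuum. For large $j$ the set $p_0(f^{-j}A)$ is a tree. By injectivity on fundamental groups, all the sets $p_n(f^{-j}A)$ are trees. Thus $A$ is tree-like. Consequently, for any map $\psi$ of $X$ into a graph, $\psi|A$ lifts to the universal cover of that graph.

For $x,y\in A$, let $D_\psi(x,y)$ be the distance between their images under this lift. It does not depend on $A$, so $D_\psi$ is a pseudometric on each leaf. We write $D_n=D_{p_n}$.

\begin{lem}\label{qi}
For every $\psi$ and $n$ there is a constant $C$ such that $D_\psi\le C(D_n+1)$ on all leaves.
\end{lem}

\begin{proof}
Approximate $\psi$ by $\phi p_m$ with $m\ge n$. The lift of $\phi$ to $T_m$ is uniformly continuous, so $D_\psi\le C'(D_m+1)$. The lift $T_m\to T_n$ of the bonding map is equivariant under an isomorphism of $\pi_1(G_m)$ onto a finitely generated subgroup of $\pi_1(G_n)$. This subgroup acts freely and cocompactly on a subtree of $T_n$. So the lift is a quasi-isometric embedding, and $D_m\le C''(D_n+1)$.
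\end{proof}

After discarding some initial graphs and subdividing, we assume that $\diam p_0^{-1}(S)<1/3$ for every $S\subset G_0$ of diameter at most $2$. The next lemma says that unstable continua do not fold in $T_0$. It adapts to covering spaces the idea behind Mouron's theorem on tree-like continua \cite{M1}.

\begin{lem}\label{fold}
If $x,y$ lie in one leaf and $D_0(x,y)<1$, then $d^u(x,y)<1/3$.
\end{lem}

\begin{proof}
Let $A$ be an unstable continuum containing $x$ and $y$, and let $\pi:A\to T_0$ be a lift of $p_0$. Choose $x=x_0,x_1,\dots,x_l=y$ in $A$ so that consecutive points satisfy $d^u<1/3$ and $D_0<1$. Let $v_i$ be a vertex nearest to $\pi(x_i)$. Call two vertices neighbours if they are equal or adjacent. Then $v_i,v_{i+1}$ are neighbours, and so are $v_0,v_l$.

We prove by induction on $j-i$ that $d^u(x_i,x_j)<1/3$ whenever $v_i,v_j$ are neighbours. Let $j-i\ge2$. There is $h$ with $i<h<j$ such that $v_h$ is a neighbour of both. Indeed, if $v_i=v_j$ take $h=i+1$. Otherwise the walk $v_i,\dots,v_j$ in the tree $T_0$ must cross the edge $v_iv_j$ at some step, and one of the two indices of that step will do. By induction $d^u(x_i,x_j)<2/3$, so $d^u(x_i,x_j)=d(x_i,x_j)$. The latter is less than $1/3$ because $D_0(x_i,x_j)\le2$.
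\end{proof}

\begin{prop}\label{dend}
Every unstable continuum is a dendrite. Hence two points $x,y$ of a leaf are joined by a unique unstable arc $[x,y]$. There is a constant $C$ such that
$$D_0(f^jx,f^jy)<1,\ j\ge0\quad\Longrightarrow\quad|[x,y]|_u\le C\lambda^{-j}.$$
\end{prop}

\begin{proof}
By Lemma \ref{qi} for $\psi=p_0f$, there is an integer $L\ge2$ such that $D_0(x,y)<1$ implies $D_0(fx,fy)<L$. Let $A$ be an unstable continuum, and let $x,y\in A$ satisfy $D_0(f^jx,f^jy)<1$. The image of $f^{j+1}(A)$ in $T_0$ is connected, so it contains the segment between any two of its points. Therefore we can find $x=x_0,\dots,x_L=y$ in $A$ with $D_0(f^{j+1}x_i,f^{j+1}x_{i+1})<1$.

Repeat this step for each consecutive pair. We obtain a function from the $L$-adic rationals of $[0,1]$ to $A$. By Lemma \ref{fold} and \eqref{hyp}, its values at consecutive multiples of $L^{-i}$ have $d^u$-distance at most $\lambda^{-j-i}$. Summing a geometric series, we see that it extends to a path in $A$ from $x$ to $y$ of $d^u$-diameter at most $C\lambda^{-j}$, where $C=2L/(\lambda-1)$.

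For fixed $j$, this applies to all sufficiently close $x,y\in A$. So $A$ is locally connected. As $A$ is tree-like, it is a dendrite, and the path contains $[x,y]$.
\end{proof}

For fixed $j$ and large $n$, the map $p_0f^j$ is $1/4$-close to a map $\phi p_n$. If $G_n$ is subdivided finely enough, then $D_n(x,y)\le1$ implies $D_0(f^jx,f^jy)<1$. So by passing to a subsequence and subdividing, we may assume for all $n\ge1$ that
\begin{equation}\label{norm}
\diam p_n^{-1}(v)<2^{-n}\quad(v\in G_n),\qquad D_n(x,y)\le1\ \Longrightarrow\ |[x,y]|_u<2^{-n}.
\end{equation}
We arrange the same for stable arcs. From now on $n\ge1$ and $D=D_1$.

\begin{lem}\label{est}
For each $n$ the following hold on all leaves.
\begin{enumerate}
\item $|f^{-j}[x,y]|_u\le\lambda^{-j}(D_n(x,y)+1)$ for $j\ge0$. In particular,
$$D_n(f^jx,f^jy)+1\ge\lambda^jd(x,y).$$
\item There is $B_n$ such that $|[x,y]|_u<1$ implies $D_n(x,y)\le B_n$.
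\item For all large $N$ we have $D_n(f^Nx,f^Ny)\ge2D_n(x,y)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide the segment of $T_n$ between the images of $x$ and $y$. By \eqref{norm}, the arc $[x,y]$ is a union of at most $D_n(x,y)+1$ arcs $J$ with $|J|_u<1$. Now \eqref{hyp} gives (1). If $N$ is large, then for every such $J$ the arc $f^{-N}J$ is so small that its $D_n$-diameter is at most $1/2$. Lemma \ref{qi} for $\psi=p_nf^N$ gives (2). Applying the subdivision to $[f^Nx,f^Ny]$ gives (3).
\end{proof}

Next we pass from long arcs to lines. An \emph{unstable line} is an injective map $\ell:\R\to X$ such that each $\ell[s,t]$ is unstable and $D(\ell(0),\ell(t))\to\infty$ as $t\to\pm\infty$.

Let $\tilde\ell:\R\to T_n$ be a lift of $p_n\ell$. It is proper by Lemma \ref{qi}, so its two halves converge to ends of $T_n$. These ends are distinct by \eqref{norm} and Lemma \ref{est}(2). The oriented geodesic between them is the \emph{axis} of $\tilde\ell$. We identify it isometrically with $\R$, and let $a_n(t)$ be the point of the axis nearest to $\tilde\ell(t)$. Since $T_n$ is a tree, there are times $t^-\le t\le t^+$ with $\tilde\ell(t^\pm)=a_n(t)$. So \eqref{norm} yields
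\begin{equation}\label{axis}
|a_n(s)-a_n(t)|\le1\ \Longrightarrow\ |\ell[s,t]|_u<2^{-n}.
\end{equation}
In particular, $\ell(t)$ is within $2^{-n}$ of the point $\ell(t^-)$, which lifts to $a_n(t)$, and $\tilde\ell$ stays within $B_n$ of its axis. The same notation and statements apply to a parametrized unstable arc, whose axis is the segment between the images of its end points.

We use the axes to choose a canonical parameter. Put $b_n(t)=\max_{s\le t}a_n(s)$. The function $a_n$ takes the value $b_n(t)$ both at a time $\le t$ and at a time $\ge t$. Hence $0\le b_n-a_n\le B_n$, and \eqref{axis} holds with $b_n$ in place of $a_n$. By Lemma \ref{qi} there are $\epsilon_n>0$ such that
$$\epsilon_n|b_n(t)-b_n(s)|\le2^{-n}\bigl(D(\ell(s),\ell(t))+1\bigr)$$
for all lines and arcs. We call $\ell$ \emph{normal} if
$$t-s=\sum_{n\ge1}\epsilon_n\bigl(b_n(t)-b_n(s)\bigr)\qquad\text{for all }s,t.$$
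For any $\ell$, the right side is continuous and strictly increasing in $t$. So each oriented line or arc has a normal parametrization, which is unique up to translation. For normal $\ell$ we have
\begin{gather}
|t-s|\le\epsilon_n\ \Longrightarrow\ |\ell[s,t]|_u<2^{-n},\label{p1}\\
|t-s|-1\le D(\ell(s),\ell(t))\le|t-s|/\epsilon_1+4B_1,\label{p2}\\
|t-s|\to0\ \text{ as }\ \diam\ell[s,t]\to0,\ \text{ uniformly in }\ell.\label{p3}
\end{gather}
For \eqref{p3}, note that each term of the series tends to zero and that the tails are uniformly small.

Let $\Lambda$ be the set of normal unstable lines, with a metric $\rho$ for locally uniform convergence. Put $q(\ell)=\ell(0)$ and $\ell^t=\ell(\cdot+t)$. This defines a flow on $\Lambda$ without periodic orbits. Let $F\ell$ and $I\ell$ be the normal reparametrizations of $f\circ\ell$ and $t\mapsto\ell(-t)$ which keep the time $0$ fixed. Finally, let $\gamma_n(\ell)$ be the projection of the axis to $G_n$, regarded as a geodesic with $a_n(0)$ at time $0$.

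\begin{lem}\label{cpt}
The space $\Lambda$ is compact. Every sequence of normal arcs defined on intervals $[-t_i,t_i]$, $t_i\to\infty$, has a subsequence converging to an element of $\Lambda$. The maps $F$ and $I$ are commuting homeomorphisms, each $\gamma_n$ is continuous, and all these maps send orbits onto orbits.
\end{lem}

\begin{proof}
Let $\ell_i$ be a sequence of such lines or arcs. By \eqref{p1}, a subsequence converges locally uniformly to a map $\ell$, and each $\ell[s,t]$ is unstable. Suitable lifts converge as well, so $\ell$ satisfies \eqref{p2}. If $\ell(s)=\ell(t)$, then $D_n(\ell_i(s),\ell_i(t))\to0$ for each $n$. By \eqref{norm} and \eqref{p3} this forces $s=t$. Thus $\ell$ is a line.

The lifts stay within $B_n$ of their axes and are uniformly proper. So on a bounded time interval, the axis and the functions $a_n,b_n$ are determined by the lift on a larger bounded interval. Therefore they converge. It follows that $\ell$ is normal and that $\gamma_n$ is continuous.

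By \eqref{p1} and \eqref{p3}, the changes of parameter which define $F$ and $I$ are equicontinuous, and so are their inverses. Hence these two bijections have closed graphs. The remaining assertions follow from the definitions.
\end{proof}

\begin{lem}\label{sep}
The largest $\rho$-diameter of a fibre of $\gamma_n$ tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Suppose that $\gamma_n(\ell)=\gamma_n(\ell')$. Take lifts with a common axis, on which both have $a_n(0)=0$. For $j\in\Z$, let $t_j$ and $t_j'$ be the first times at which the lifts reach the point $j$. Let $\theta$ be the piecewise linear homeomorphism of $\R$ with $\theta(t_j)=t_j'$. By \eqref{norm} and \eqref{axis},
$$d(\ell(t),\ell'(\theta(t)))<3\cdot2^{-n}\qquad(t\in\R).$$
Now take a convergent sequence of such pairs with $n\to\infty$. By \eqref{axis} and \eqref{p3}, the times $t_0,t_0'$ tend to $0$. By \eqref{p1} and \eqref{p3}, for each $\epsilon>0$ there is $\delta>0$ such that, for large $n$, the maps $\theta^{\pm1}$ send $\delta$-close times to $\epsilon$-close times. So a subsequence of the maps $\theta$ converges to an increasing homeomorphism fixing $0$. The two limit lines are normal and differ by this homeomorphism, so they are equal.
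\end{proof}

Let $P$ be the set of points $x$ for which there are normal lines $\ell,\ell'$, each stable or unstable, such that $\ell(0)=\ell'(0)=x$ and $\ell[-t,t]\not\subset\ell'[-1,1]$ for every $t>0$. In other words, two lines pass through $x$ with different germs. Clearly $f(P)=P$. By \eqref{exp}, every common point of a stable line and an unstable line belongs to $P$.

\begin{lem}\label{branch}
The set $P$ has at most $\max\{0,2k-2\}$ points.
\end{lem}

\begin{proof}
Let $x\in P$, with lines $\ell,\ell'$ as above, and let $U$ be an open neighbourhood of $x$. Disjoint closed sets have disjoint images in $G_n$ for large $n$. So it suffices to show that $p_n(U)$ contains a branch vertex of the core for all large $n$.

Suppose that this fails for infinitely many $n$. Choose $t>0$ with $\ell[-t,t]\subset U\setminus\{\ell'(1),\ell'(-1)\}$. For a large such $n$, lift both lines to $T_n$ so that they agree at time $0$. Let $w,w'$ be the points of the two axes nearest to this common point, and let $J=a_n[-t,t]$ be the interval on the axis of $\ell$ determined by $[-t,t]$. The connected set $J\cup[w,w']$ lies in the core of $T_n$, and it lies over $p_n(U)$ by \eqref{axis}. So it contains no branch vertex, and any geodesic which meets it contains it. Hence $w=w'$ and $J$ lies on the axis of $\ell'$.

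Write $a'_n$ for the projection associated with $\ell'$. If $a_n(s)$ and $a_n'(s')$ are the same point of $T_n$, then $d(\ell(s),\ell'(s'))<3\cdot2^{-n}$. So $a'_n(\pm1)\notin J$ for large $n$. Also $a_n'(-1)<a_n'(0)<a_n'(1)$ for large $n$, by \eqref{axis}. As $a_n'(0)\in J$, we get $J\subset a_n'[-1,1]$. Thus $\ell[-t,t]$ lies within $3\cdot2^{-n}$ of $\ell'[-1,1]$. Letting $n\to\infty$, we contradict the choice of $\ell$ and $\ell'$.
\end{proof}

\begin{lem}\label{half}
\begin{enumerate}
\item Two unstable lines through a point $x\notin P$ share a half-line starting at $x$.
\item The set $q^{-1}(P)$ is finite.
\item If $M,M'$ are minimal sets of the flow on $\Lambda$ and $q(M)\cap q(M')\not\subset P$, then $M'=M$ or $M'=IM$.
\end{enumerate}
\end{lem}

\begin{proof}
The points of $P$ are periodic, so a leaf contains at most one of them. By uniqueness of arcs and \eqref{p2}, the common part of two unstable lines is a closed interval in each. Its end points belong to $P$. This proves (1).

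It also shows that two unstable half-lines from $p\in P$, each half of a line, coincide or meet only at $p$. The union of the arcs $\ell[0,\epsilon_2]$, $\ell\in q^{-1}(p)$, is an unstable continuum by \eqref{p1} and Lemma \ref{cpt}. So it is a dendrite. The diameters of these arcs are bounded below by \eqref{p3}. A dendrite cannot contain infinitely many such arcs meeting only at $p$, and (2) follows.

For (3), after replacing $M'$ by $IM'$ if necessary, we have $\ell\in M$ and $\ell'\in M'$ with $\ell=\ell'\circ\theta$ on a half-line, where $\theta$ is increasing. Both $\theta$ and $\theta^{-1}$ are uniformly continuous by \eqref{p1} and \eqref{p3}. Let $t$ tend to infinity in that half-line. Any limit of $(\ell^t,(\ell')^{\theta(t)})$ is a pair of equal lines, so $M\cap M'\ne\emptyset$.
\end{proof}

If $M$ is a minimal set of the flow on $\Lambda$, we call $q(M)$ an \emph{unstable basic continuum}. It is the closure of a line. \emph{Stable basic continua} are defined in the same way. By Lemma \ref{half}, two different basic continua meet only in points of $P$. In particular, neither contains the other.

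\begin{prop}\label{basic}
The minimal chaotic continua are exactly the basic continua, and Theorem \ref{main}(2) holds. An unstable basic continuum is not tree-like and contains no nondegenerate stable continuum.
\end{prop}

\begin{proof}
Let $H_1,\dots,H_l$ be different basic continua. Each $p_n(H_i)$ contains a geodesic, hence a simple closed curve $Z_i$. Choose a neighbourhood $U$ of $P$ such that $p_0(U)$ lies in a disjoint union of trees. By Proposition \ref{inj}, no $p_n(U)$ contains a simple closed curve. For large $n$ we have $Z_i\cap Z_j\subset p_n(U)$ whenever $i\ne j$. So each $Z_i$ contains an arc which misses the others, and the $Z_i$ are independent in homology. Thus $l\le k$. Since $f$ permutes the basic continua, they are periodic. They are not tree-like, because $p_1$ has an unbounded lift along a line and so does not lift on the closure of that line.

By \eqref{p2} and Lemma \ref{cpt}, we have the following alternative for each closed set $Y$:
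\begin{itemize}
\item[$(*)$] either $Y$ contains an unstable basic continuum, or $D(x,y)$ is bounded over all unstable arcs $[x,y]\subset Y$.
\end{itemize}
By Lemma \ref{est}(1), in the second case the closure of each $V^u(x;Y)$ is an unstable continuum, and it is a point if $f(Y)=Y$. Together with Proposition \ref{small}, this shows that every closed invariant set of positive dimension contains a basic continuum. It also shows that every $u$-chaotic continuum contains one, since an unstable continuum is not $u$-chaotic.

Let $H$ be an unstable basic continuum and let $Y$ be the union of its finitely many iterates. The set $Y$ contains no stable basic continuum, since such a continuum would lie in $P$. So by the stable form of $(*)$, it contains no nondegenerate stable continuum. By Proposition \ref{small}, all small subcontinua of $Y$ are unstable.

Let $A$ be a proper subcontinuum of $H$ and let $x\in A$. By $(*)$, the set $V=V^u(x;A)$ is an unstable continuum. Suppose that $V\ne A$. For large $j$, the boundary bumping theorem gives a small subcontinuum of $f^{-j}A$ which properly contains $f^{-j}V$. This continuum is unstable, contrary to the definition of $V$. So every proper subcontinuum of $H$ is unstable. As $H$ is not unstable, it is indecomposable and its composants are the sets $V^u(x;H)$.

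Finally, let $f^m(H)=H$. By Theorem \ref{kato}, the map $f^m|H$ has a chaotic continuum. By what we have proved, this continuum is neither $s$-chaotic nor proper. So $H$ is $u$-chaotic for $f^m$, and hence for $f$. All the assertions follow.
\end{proof}

\section{Train track maps and solenoids as models of minimal chaotic continua}

In this section, we determine the dynamics on an unstable basic continuum $H=q(M)$. Replacing $f$ by a power from the outset, we assume that $f(H)=H$. By Lemma \ref{half}(3), $FM$ is $M$ or $IM$, and so $F^2M=M$. Each $\gamma_n(M)$ is a minimal set of the geodesic flow of $G_n$. We distinguish two cases.

\medskip
\noindent Case (i): for some $n_0$, the set $\gamma_{n_0}(M)$ contains no periodic geodesic.

\noindent Case (ii): every $\gamma_n(M)$ is a periodic orbit.

\medskip
We begin with Case (i). Put $T=T_{n_0}$. For $n\ge n_0$, let $\hat G_n$ be the pointed covering of $G_{n_0}$ which corresponds to the image of $\pi_1(G_n)$. Its universal cover is $T$. The bonding map lifts to a homotopy equivalence $G_n\to\hat G_n$, and composition with $p_n$ gives $\hat p_n:X\to\hat G_n$.

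A lift of $\hat p_n\ell$ to $T$ is also a lift of $p_{n_0}\ell$. By projecting its axis we obtain a geodesic $\hat\gamma_n(\ell)$ in $\hat G_n$. The coverings $\hat G_{n+1}\to\hat G_n\to G_{n_0}$ send $\hat\gamma_{n+1}(\ell)$ to $\hat\gamma_n(\ell)$ and then to $\gamma_{n_0}(\ell)$.

The key step is the following analogue of the theorem of Downarowicz and Maass \cite{DM} on Cantor systems of finite rank. We prove it by means of fibre products of graphs, as in Stallings \cite{S}.

\begin{lem}\label{key}
In Case (i) there are $n_1\ge n_0$ and $t_0>0$ with the following property. If $\ell,\ell'\in M$ and $\hat\gamma_{n_1}(\ell)=\hat\gamma_{n_1}(\ell')$, then $\hat\gamma_n(\ell)=\hat\gamma_n(\ell')$ for all $n\ge n_1$, and $\ell'=\ell^t$ for some $|t|\le t_0$.
\end{lem}

\begin{proof}
Let $\xi\in\gamma_{n_0}(M)$ have $\nu$ different lifts in $\hat\gamma_n(M)$. They lie in the core $K$ of $\hat G_n$. Together they form a geodesic in the fibre product of $\nu$ copies of $K$ over $G_{n_0}$. This fibre product is a finite one-dimensional complex, and its projections to $K$ are locally injective. By uniqueness of path lifting, the $\nu$ coordinates are distinct throughout the component which contains this geodesic. Since $\xi$ is not periodic, that component has a vertex of degree at least three. The coordinates of this vertex are $\nu$ different branch vertices of $K$. Hence $\nu\le2k-2$.

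Different lifts are uniformly separated at time $0$. So the set of $\xi$ with at least $\nu$ lifts in $\hat\gamma_n(M)$ is closed and invariant. By minimality, the number of lifts is a constant $\nu_n$. The sequence $\nu_n$ is nondecreasing and bounded, so it is constant from some $n_1$ on. Then $\hat\gamma_n(M)\to\hat\gamma_{n_1}(M)$ is bijective for $n\ge n_1$, which is the first assertion.

Now let $\hat\gamma_n(\ell)=\hat\gamma_n(\ell')$. The homotopy equivalence $G_n\to\hat G_n$ lifts to an equivariant quasi-isometry $\beta:T_n\to T$. Choose lifts $\tilde\ell,\tilde\ell'$ to $T_n$ whose $\beta$-images have the same axis and the same projection at time $0$. Since $\beta$ is injective on ends, $\tilde\ell$ and $\tilde\ell'$ have the same axis.

Choose $s_n$ such that $\tilde\ell(s_n)$ is the projection of $\tilde\ell'(0)$ to this axis. Then $\gamma_n(\ell^{s_n})=\gamma_n(\ell')$. By \eqref{axis} and Lemma \ref{est}(2), the point $\beta\tilde\ell(s_n)$ is within $B_{n_0}$ of $\beta\tilde\ell'(0)$, and the latter is within $2B_{n_0}$ of $\beta\tilde\ell(0)$. By Lemma \ref{qi} and \eqref{p2}, $|s_n|$ is bounded by a constant $t_0$ independent of $n,\ell,\ell'$. By Lemma \ref{sep}, any limit point $t$ of the $s_n$ satisfies $\ell^t=\ell'$.
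\end{proof}

We can now show that $f$ contracts transversally to the lines.

\begin{lem}\label{hol}
In Case (i), for all $\eta>0$ and $b\ge1$ there is $\delta>0$ with the following property. If $\ell,\ell'\in M$ and $\rho(\ell,\ell')<\delta$, then there is a continuous increasing function $\theta:[-b,b]\to\R$ such that
$$|\theta(t)-t|<\eta,\qquad d^s\bigl(\ell(t),\ell'(\theta(t))\bigr)<\eta\qquad(|t|\le b).$$
\end{lem}

\begin{proof}
Write $\ell\sim_R\ell'$ if the geodesics $\hat\gamma_{n_1}(\ell)$ and $\hat\gamma_{n_1}(\ell')$ coincide on $[-R,R]$. Fix an even $N$ for which Lemma \ref{est}(3) holds with $n=n_0$.

\emph{Step 1.} We claim that there are $R_0$ and $t_1$ such that, for $R\ge R_0$ and $\ell,\ell'\in M$,
\begin{equation}\label{step}
\ell\sim_R\ell'\ \Longrightarrow\ F^N\ell\sim_R(F^N\ell')^t\ \text{ for some }|t|\le t_1 .
\end{equation}
For some $n\ge n_1$, the map $\hat p_{n_1}f^N$ is homotopic to a map $\phi\hat p_n$, where $\phi:\hat G_n\to\hat G_{n_1}$. By compactness, the tracks of the homotopy have lifts of diameter at most some $C_0$. By Lemma \ref{key}, the map $\hat\gamma_n(M)\to\hat\gamma_{n_1}(M)$ is a homeomorphism. So if $R$ is large and $\ell\sim_R\ell'$, then at time $0$ the geodesics $\hat\gamma_n(\ell)$ and $\hat\gamma_n(\ell')$ are close and lie over the same point. They are then equal at time $0$, and hence on $[-R,R]$.

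Lift $\hat p_n\ell$ and $\hat p_n\ell'$ to $T$ so that their axes share this segment. For $i=-1,0,1$, let $s_i$ and $s_i'$ be the first times at which the lifts reach its point $iR$. The times $s_0,s_0'$ are bounded. Applying a lift of $\phi$ and then the homotopy, we obtain lifts of $\hat p_{n_1}f^N\ell$ and $\hat p_{n_1}f^N\ell'$ whose values at $s_i$ and $s_i'$ are within $2C_0$ of each other. By the choice of $N$, the values with index $\pm1$ are at distance at least $2R-1$ from those with index $0$.

These new lifts stay within $B_{n_0}$ of their axes and backtrack along them by at most $B_{n_0}$. Since $T$ is a tree, the two axes share an oriented segment of radius $2R-C_1$ about the projection of $f^N\ell(0)$, and the projection of $f^N\ell'(0)$ is within $C_1$ of its centre. Here $C_1$ does not depend on $R,\ell,\ell'$. This proves \eqref{step}.

\emph{Step 2.} Let $\ell\sim_R\ell'$ with $R\ge R_0$. By \eqref{step} there are $\ell'_0=\ell',\ell_1',\dots$ such that $F^{jN}\ell\sim_R\ell'_j$, where $\ell'_{j+1}$ is a translate of $F^N\ell'_j$ by a time at most $t_1$. The points $z_j=f^{-jN}q(\ell'_j)$ lie on $\ell'$. By \eqref{p2} and Lemma \ref{est}(1),
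$$|f^{iN}[z_j,z_{j+1}]|_u\le C_2\lambda^{-(j+1-i)N}\qquad(0\le i\le j).$$
So by \eqref{p3}, the $z_j$ converge along $\ell'$ to a point $z=\ell'(t)$.

Moreover, $D(f^{iN}z_i,f^{iN}z)$ is bounded by a constant. Indeed, a fixed number of the first arcs $f^{iN}[z_j,z_{j+1}]$, $j\ge i$, have bounded $D$-diameter by Lemma \ref{qi}, and the union of the others has $d^u$-diameter less than $1/2$. Thus there is a constant $t_2$ such that $|t|\le t_2$ and the line $\ell''=(\ell')^t$ satisfies
\begin{equation}\label{shadow}
\text{for each }j\ge0,\qquad F^{jN}\ell\sim_R(F^{jN}\ell'')^{u}\ \text{ for some }|u|\le t_2 .
\end{equation}

\emph{Step 3.} Consider a sequence of pairs $(\ell,\ell')$ in $M$ whose $\rho$-distances tend to $0$. After a bounded translation of $\ell'$ we have $\ell\sim_R\ell'$, where $R\to\infty$ along the sequence. Step 2 gives a bounded translate $\ell''$ of the original $\ell'$ which satisfies \eqref{shadow}.

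Let $(\alpha,\alpha')$ be a limit of pairs $(F^{jN}\ell,F^{jN}\ell'')$, where $j\ge0$ may vary along the sequence. By \eqref{shadow} and Lemma \ref{key}, for every $i\ge0$ the line $F^{iN}\alpha'$ is a translate of $F^{iN}\alpha$ by a time at most $t_0+t_2$. By \eqref{p2} and Lemma \ref{est}(1), this forces $\alpha=\alpha'$.

Therefore $\sup_j\rho(F^{jN}\ell,F^{jN}\ell'')\to0$, and so $d^s(\ell(0),\ell''(0))\to0$. Also $\rho(\ell',\ell'')\to0$. Since the flow has no periodic orbits, the translation times tend to $0$.

\emph{Step 4.} Apply Step 3 to the pairs $(\ell^t,(\ell')^t)$, $|t|\le b$. For small $\delta$ we obtain numbers $\theta(t)$ which satisfy the two inequalities. We may assume that $\eta$ is small. Then by \eqref{p1} and \eqref{exp}, the number $\theta(t)$ is determined even by the non-strict inequalities. So $\theta$ has a closed graph and is continuous. It is injective by \eqref{exp}, and it is increasing because it is close to the identity.
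\end{proof}

\begin{prop}\label{track}
In Case (i), $f|H$ is conjugate to the natural extension of an expanding train track map.
\end{prop}

\begin{proof}
\emph{A periodic point.} Take $\ell\in M$. For large even $j$, the arc $f^j\ell[-1,1]$ is a long piece of a line of $M$. By minimality it contains $\ell'[-2,2]$ for some $\ell'\in M$ close to $\ell$. Let $\theta$ be given by Lemma \ref{hol} with $b=1$ and $\eta<1$. The equation $\ell'(\theta(t))=f^j\ell(\kappa(t))$ defines a map $\kappa:[-1,1]\to[-1,1]$. A fixed point of $\kappa$ gives $z\in H$ with $d^s(z,f^jz)<1$. By \eqref{hyp}, the points $f^{ij}z$ converge to a periodic point.

\emph{A cross-section.} Let $Q\subset H$ be a nonempty finite invariant set containing $P\cap H$. Take $\epsilon<1/4$ smaller than one third of every distance between two points of $Q$. The compact set $W=\{z\in H\mid d^s(z,Q)\le\epsilon\}$ is totally disconnected, because its subcontinua are stable. Choose a closed and open subset $\Sigma$ of $W$ with
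$$\{z\in W\mid d(z,Q)\le\epsilon/\lambda\}\subset\Sigma\subset\{z\in W\mid d(z,Q)<\epsilon\}.$$
Then $f(\Sigma)\subset\Sigma$. Fix $\eta>0$ so small that
\begin{itemize}
\item[(a)] if $z\in\Sigma$, $z'\in H$ and $d^s(z,z')<\eta$, then $z'\in\Sigma$;
\item[(b)] every $\eta$-chain in $(H,d^s)$ has $d^s$-diameter at most $1/2$.
\end{itemize}
Condition (a) holds for small $\eta$ by compactness of $\Sigma$. Suppose that (b) fails for arbitrarily small $\eta$. Stop each offending chain when its $d^s$-distance from the initial point first reaches $1/4$. By \eqref{hyp}, a limit of these chains is a nondegenerate stable continuum in $H$. This contradicts Proposition \ref{basic}.

By \eqref{p1} and \eqref{exp}, the times at which a line of $M$ visits $\Sigma$ are uniformly separated. By Lemma \ref{hol}, (a) and minimality, they have bounded gaps. We call the arc between two consecutive visits a \emph{tile}. Since $P\cap H\subset\Sigma$, each point of $H\setminus\Sigma$ lies in exactly one tile. The image of a tile under $f$ is a union of tiles. For each tile $J$, the finite sets $J\cap f^{-j}(\Sigma)$, $j\ge0$, have dense union in $J$ by Lemma \ref{est}(1).

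\emph{The graph.} A \emph{slide} is a homeomorphism $\chi:J\to J'$ between tiles such that $d^s(z,\chi z)<\eta$ for all $z\in J$. Then $f\chi f^{-1}$ also moves points by less than $\eta$ in the metric $d^s$. By (a), it restricts to slides between the tiles of $f(J)$ and those of $f(J')$. In particular, slides respect all the sets $f^{-j}(\Sigma)$.

A composition of slides from a tile to itself is the identity. Indeed, if it preserves orientation, it fixes the dense set just described. If it reverses orientation, it has a fixed point, and it is the identity near that point by (b) and \eqref{exp}, which is absurd.

Let $\approx$ be the equivalence relation on $H$ generated by the pairs $(z,\chi z)$, and by the pairs of points of $\Sigma$ at $d^s$-distance less than $\eta$. It is preserved by $f$. The set $\Sigma$ is a finite union of classes, because $d^s=d$ for nearby points of $\Sigma$. By Lemma \ref{hol} and (a), the tiles which begin at time $0$ on two close elements of the compact set $M\cap q^{-1}(\Sigma)$ are related by a slide. So there are finitely many tiles up to compositions of slides.

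Thus $\Gamma=H/{\approx}$ has the structure of a finite one-dimensional cell complex. Its vertices are the classes in $\Sigma$, and it has one edge for each class of tiles. Let $\Theta:H\to\Gamma$ be the natural function. Suppose that $\ell_i\to\ell$ in $M$. Lemma \ref{hol} gives functions $\theta_i$ converging to the identity, which induce slides on the tiles of $\ell$ containing $\ell(0)$. Hence
$$\Theta(\ell_i(0))=\Theta\bigl(\ell(\theta_i^{-1}(0))\bigr)\to\Theta(\ell(0)).$$
Since $q:M\to H$ is a quotient map, $\Theta$ is continuous. So $\Gamma$ is connected, and $f$ induces a map $g:\Gamma\to\Gamma$ with $g\Theta=\Theta f$.

\emph{The conjugacy.} The map $z\mapsto(\Theta f^{-j}z)_{j\ge0}$ from $H$ to $\varprojlim(\Gamma,g)$ intertwines $f$ and $\tilde g$. It is onto because $\Theta$ is onto and $H$ is compact. If $z,z'$ have the same image, then $d^s(f^{-j}z,f^{-j}z')<1$ for all $j$ by (b), so $z=z'$ by \eqref{hyp}. Hence this map is a conjugacy.

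It remains to check the conditions of Example 1. The map $g$ sends vertices to vertices. By (b) and \eqref{exp}, $\Theta$ is locally injective along each line, which gives the second condition. By minimality, each long piece of a line contains a tile of every class. This gives the third condition, and shows that the transition matrix of $g$ is primitive. Its leading eigenvalue $\mu$ exceeds $1$, since the number of tiles in $f^j(J)$ is unbounded.

Give the edges the lengths $|e|$ determined by the positive eigenvector. To a subarc of an edge which $g^j$ sends once across an edge $e$, assign the length $\mu^{-j}|e|$. These assignments are consistent, and the end points of such subarcs are dense. So they define a compatible path metric in which $g$ multiplies lengths by $\mu$.
\end{proof}

In Case (ii) we use the following known fact (see \cite{Kw}). Let $S$ be a solenoid, regarded as a compact abelian group, with dense one-parameter subgroup $\iota:\R\to S$. Then every homeomorphism of $S$ has the form
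\begin{equation}\label{aff}
x\mapsto Ax+c+\iota(u(x)),
\end{equation}
where $A$ is an automorphism, $c\in S$, and $u:S\to\R$ is continuous.

\begin{prop}\label{sol}
In Case (ii), $f|H$ is conjugate to a pinched solenoid automorphism. If $P=\emptyset$, no points are identified.
\end{prop}

\begin{proof}
A geodesic is never a translate of its own reverse, since it is locally injective. As $\gamma_1(M)$ is a single orbit, it follows that $M\cap IM=\emptyset$.

Suppose that $\ell,\ell'\in M$ and $q(\ell)=q(\ell')\notin P$. By Lemma \ref{half}(1), $\ell$ shares an oriented half-line with $\ell''$, where $\ell''$ is $\ell'$ or $I\ell'$. Lifts to $T_n$ which agree on this half-line have axes sharing a ray. Both axes project to periodic geodesics, so they coincide. Thus $\gamma_n(\ell)=\gamma_n(\ell'')$ for all $n$, and $\ell=\ell''$ by Lemma \ref{sep}. Since $M\cap IM=\emptyset$, we get $\ell=\ell'$. So $q|M$ is injective outside the finite set $q^{-1}(P)$.

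Let $\Phi$ be whichever of $F$ and $IF$ preserves $M$. Then $q\Phi=fq$, and it follows that $\Phi|M$ is expansive. It suffices to show that $\Phi|M$ is conjugate to some $m_r$.

First we make $M$ into a solenoid. Identify $\gamma_1(M)$ with $\R/\Z$, and let $\alpha(\ell,t)\in\R$ be the displacement of $\gamma_1$ along the orbit from $\ell$ to $\ell^t$. Choose $b>0$ with $\alpha(\ell,b)>0$ for all $\ell\in M$. The map
$$e(\ell)=\gamma_1(\ell)+\frac1b\int_0^b\alpha(\ell,t)\,dt\ \in\ \R/\Z$$
has the positive continuous derivative $\alpha(\ell,b)/b$ along the flow. So there is a time change $\ell*t$ of the flow with $e(\ell*t)=e(\ell)+t$.

We show that this flow is equicontinuous. Let $0<\epsilon<1/10$. By Lemma \ref{sep}, \eqref{axis} and \eqref{p3}, we can choose $n$ with the following two properties.
\begin{itemize}
\item[(a)] Each fibre of $\gamma_n|M$, and its image under $e$, has diameter less than $\epsilon$.
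\item[(b)] If a lift of $t\mapsto\gamma_n(\ell*t)$ to $\R$, measured by arc length, takes values at most $1$ apart at two times, then these times differ by less than $\epsilon$.
\end{itemize}
Let $\ell,\ell'$ be so close that $e(\ell)$ and $e(\ell')$ are $\epsilon$-close, and that such lifts $w,w'$ can be chosen with $|w(0)-w'(0)|\le1$. For each $t$ there is $s$ with $w'(s)=w(t)$. By (a), $\rho(\ell*t,\ell'*s)<\epsilon$, and $s-t$ is within $2\epsilon$ of an integer. By (b), this integer depends only on $t$, is locally constant, and vanishes at $t=0$. So $|s-t|<2\epsilon$ for all $t$, which proves equicontinuity.

Thus $M$ is a compact connected abelian group, and the flow is $x\mapsto x+\iota(t)$ for an injective homomorphism $\iota$ with dense image. Since $q$ is finite-to-one, $\dim M\le\dim X=1$. Hence $M$ is a solenoid, and its character group $E$ is a subgroup of $\Q$.

Write $\Phi$ in the form \eqref{aff}. Then $A$ is dual to multiplication by a rational number $r$, and $A\iota(t)=\iota(rt)$. So $\Phi$ sends an orbit segment of length $t$ to one of length at most $|r|t+2\sup|u|$. By Lemma \ref{est}(1) and \eqref{p2}, these lengths grow exponentially under iteration. Therefore $|r|>1$. Put
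$$v=\sum_{j\ge0}r^{-j-1}\,u\circ\Phi^j,\qquad\Psi(x)=x+\iota(v(x)).$$
Since $rv=u+v\circ\Phi$, we have $\Psi\Phi=A\Psi+c$. The map $\Psi$ sends each orbit onto itself. If $\Psi x=\Psi y$, then $\Phi^jx$ and $\Phi^jy$ stay at bounded distance along their common orbit, so $x=y$. Thus $\Psi$ conjugates $\Phi$ to $A+c$. Since $A-1$ is onto, a translation conjugates $A+c$ to $A$.

Finally, $E$ is a module over $\Z[r,r^{-1}]$, and this ring is the character group of $S_r$. As a submodule of $\Q$, the module $E$ is an increasing union of cyclic submodules. Their annihilators are $A$-invariant subgroups of $M$ which shrink to $\{0\}$. By expansiveness one of them is trivial. So $E$ is cyclic, and $(M,A)$ is isomorphic to $(S_r,m_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{dend}, and part (2) is Proposition \ref{basic}. For part (3), note that $f$ and $f^m$ have the same chaotic continua. Apply Propositions \ref{track} and \ref{sol} to $f^m$ if $H$ is $u$-chaotic, and to $f^{-m}$ if $H$ is $s$-chaotic.
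\end{proof}

\section{Periodic points, topological entropy and IE-tuples}

In this section, we collect consequences of the classification. A \emph{Perron number} is a real algebraic integer greater than $1$ which exceeds the moduli of its other conjugates.

\begin{cor}
Let $f$ be an expansive homeomorphism on a nondegenerate finitely cyclic continuum $X$. Then $X$ contains an arc, and $f$ has infinitely many periodic points. If $H$ is a minimal chaotic continuum and $f^m(H)=H$, $m\ge1$, then
\begin{enumerate}
\item $f^m|H$ is topologically mixing and has dense periodic points, and
\item the topological entropy of $f^m|H$ is the logarithm of a Perron number.
\end{enumerate}
Up to conjugacy, only countably many systems $f^m|H$ arise in this way.
\end{cor}

\begin{proof}
Mixing and density of periodic points are standard for $m_r$ and for expanding Markov maps of graphs with primitive transition matrix. They pass to factors and to natural extensions. The entropy is $\log\mu$ in Example 1 and $\log|a|$ in Example 2. Each model contains arcs and is specified by finitely many data from a countable set.
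\end{proof}

For a large class of continua, Theorem \ref{main} describes the whole system.

\begin{cor}\label{whole}
Let $X$ be a nondegenerate finitely cyclic continuum, each of whose proper subcontinua is tree-like or decomposable. A homeomorphism $f$ of $X$ is expansive if and only if $f$ or $f^{-1}$ is conjugate to the natural extension of an expanding train track map or to a pinched solenoid automorphism.
\end{cor}

\begin{proof}
By Proposition \ref{basic}, a minimal chaotic continuum of an expansive $f$ is indecomposable and is not tree-like. So it equals $X$. The converse was shown in Examples 1 and 2.
\end{proof}

The cases $k=0$ and $k=1$ give a new proof of Theorem \ref{mouron}, and they also identify the homeomorphism.

\begin{cor}
No nondegenerate tree-like continuum admits an expansive homeomorphism. Every expansive homeomorphism on a circle-like continuum is conjugate to $m_r$ or $m_r^{-1}$ for a rational number $r$ with $|r|>1$.
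\end{cor}

\begin{proof}
Theorem \ref{main}(2) excludes $k=0$. If $k=1$, then $P=\emptyset$ by Lemma \ref{branch}, and all geodesics in the graphs $G_n$ are periodic. So Proposition \ref{sol} applies. The proper subcontinua of a circle-like continuum are tree-like, and hence $H=X$.
\end{proof}

In \cite[Corollary 4.2]{K17}, Kato obtained the Cantor set below under the assumption that some chaotic continuum is periodic. In \cite[Questions 4.6 and 4.7]{K17}, he asked whether such a set always exists. Theorem \ref{main}(2) supplies the assumption, and so it answers both questions for expansive homeomorphisms on finitely cyclic continua. We refer to \cite{KL} for IE-tuples.

\begin{cor}
Let $f$ be an expansive homeomorphism on a nondegenerate finitely cyclic continuum, and let $H$ be a minimal chaotic continuum. Put $g=f^{-1}$ if $H$ is $u$-chaotic and $g=f$ if $H$ is $s$-chaotic. Then points of the same composant of $H$ are forward asymptotic under $g$, and there is a Cantor set $Z\subset H$ such that
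\begin{enumerate}
\item each composant of $H$ contains at most one point of $Z$,
\item all finite tuples of points of $Z$ are IE-tuples of $g$, and
\item for distinct $y_1,\dots,y_l\in Z$ and arbitrary $z_1,\dots,z_l\in Z$,
$$\liminf_{j\to\infty}\ \max_{1\le i\le l}d(g^jy_i,z_i)=0 .$$
\end{enumerate}
\end{cor}

We used the bound on the number of cycles in Proposition \ref{inj} and in counting branch vertices. We used expansiveness, as opposed to continuum-wise expansiveness, already in Lemma \ref{fold}. The following questions are therefore left open.

\begin{ques}[{\cite[Problem 1.1]{K10}}]\label{open}
Must a one-dimensional continuum with an expansive homeomorphism contain an indecomposable subcontinuum when it is not finitely cyclic?
\end{ques}

\begin{ques}
Does every continuum-wise expansive homeomorphism on a nondegenerate finitely cyclic continuum have a periodic chaotic continuum?
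\end{ques}

\end{document}
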